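\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lema}{Lemma}
\def\va{\varepsilon}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\1{\mathbf{1}}
\def\ii{\mathrm{i}}

\begin{document}

\title{\bf A short proof of the decomposition theorem\\ for infinitely divisible processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bednorz--Martynek characterization of the expected suprema of infinitely divisible processes, for an arbitrary L\'evy measure. It uses neither the Bernoulli Theorem nor the Majorizing Measure Theorem. Following Liu and Zadik, we observe a random index through Cauchy noise. The main estimate then comes from differentiating an entropy twice, using that the Cauchy density is harmonic.
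\end{abstract}

\section{Introduction}

\subsection{Infinitely divisible processes}
Let $(\Omega,\nu)$ be a $\sigma$-finite measure space and $T$ a set of measurable functions on $\Omega$ with $\int t^2\wedge1\,d\nu<\infty$. These data define a process $(X_t)_{t\in T}$ through the L\'evy--Khintchine formula
$$\E\exp\Big(\ii\sum_t\alpha_tX_t\Big)=\exp\Big(-\int_\Omega\Big(1-\cos\sum_t\alpha_tt(\omega)\Big)\nu(d\omega)\Big),$$
where finitely many of the reals $\alpha_t$ are nonzero. For a countable index set, every symmetric infinitely divisible process without Gaussian component is of this form \cite{Ros}. The problem is to describe $\E\sup_{t\in T}X_t$ in terms of $T$ and $\nu$.

Expected suprema are always understood as suprema, over finite subsets, of expected maxima. The letter $L$ stands for a universal constant that may vary, $A\lesssim B$ means $A\ls LB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

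\subsection{Series representation and Poisson point processes}
Let $(Z_i)$ be the points of a Poisson process of intensity $\nu$, and let $(\va_i)$ be independent symmetric signs, independent of the points. We work with the versions
$$X_t=\sum_i\va_it(Z_i),\qquad |X|_t=\sum_i|t(Z_i)|.$$
The first series converges a.s.\ if $\int t^2\wedge1\,d\nu<\infty$, and the second if $\int|t|\wedge1\,d\nu<\infty$. We need three standard facts \cite[Chapters 2, 3, 5]{LP}. First, $\E|X|_t=\|t\|_1$, where $\|\cdot\|_p$ is the norm of $L^p(\nu)$. Second, the points with $\va_i=1$ and those with $\va_i=-1$ form independent Poisson processes of intensity $\nu/2$. Third,
\begin{equation}\label{laplace}
\E\prod_if(Z_i)=\exp\int(f-1)\,d\nu\qquad\text{if }f\gs0\text{ and }f-1\in L^1(\nu).
\end{equation}

\subsection{History of the problem}
A nested sequence of partitions $(\mathcal A_n)_{n\gs0}$ of a set $V$ is admissible if $|\mathcal A_0|=1$ and $|\mathcal A_n|\ls2^{2^n}$. For a distance $d$ on $V$, Talagrand's functionals are
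$$\gamma_\alpha(V,d)=\inf\sup_{t\in V}\sum_{n\gs0}2^{n/\alpha}\Delta(A_n(t)).$$
Here $\Delta(A_n(t))$ is the diameter of the cell of $\mathcal A_n$ containing $t$, and the infimum runs over admissible sequences. The Majorizing Measure Theorem says that $\gamma_2$ describes the suprema of Gaussian processes \cite{Tal14}. The Bernoulli Theorem of Bednorz and Lata\l a \cite{BL} says that, for $V\subset\ell^2$,
$$b(V)=\E\sup_{t\in V}\sum_j\va_jt_j$$
is described by splitting $V$ into a part with small $\gamma_2$ and a part that is small in $\ell^1$.

Talagrand \cite{Tal93} found a decomposition of this kind for infinitely divisible processes under a condition $H(C_0,\delta)$ on $\nu$. Bednorz and Martynek \cite{BM} removed the condition, as he had conjectured possible; see also \cite{Tal21}. Their proof starts from the Bernoulli Theorem and passes from its decomposition to partitions, then to majorizing measures. It averages over $(Z_i)$, applies a minimax argument to an approximately convex functional, and returns to partitions in order to invoke Talagrand's decomposition criterion \cite[Theorem 5.2.7]{Tal14}.

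The Bernoulli Theorem has since received new proofs. Bednorz, Martynek and Meller \cite{BMM} shortened the partition construction of \cite{BL}. The work closest to ours is that of Liu and Zadik \cite{LZ}, which builds on \cite{Liu,Zad}. They bound $b(V)$ from below by the error of estimating a random point of $V$ in Cauchy noise, integrated over the noise level. Their argument goes through a leave-one-coordinate-out estimator, an information--estimation inequality for a capped quadratic loss, and a rate--distortion functional. It ends with the Majorizing Measure Theorem. They also report an independent proof by a model at OpenAI, which we have not seen.

We take from \cite{LZ} the Cauchy noise and the plan of passing from a supremum to an estimation error and then to mutual information. The main simplification is to measure the error in the \emph{angle} $\arctan\xi$ of the noise $\xi$. For this loss the first passage is an elementary convexity inequality, and the second follows from the Laplace equation. An exponential majorizing measure functional then carries the bound directly to the Poisson setting.

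The only results on suprema that we quote are the contraction principle and the generic chaining upper bound, both stated below. In particular, we need no Sudakov minoration, concentration of measure or growth condition.

\section{Overview of the results}
Put $d_p(s,t)=\|s-t\|_p$ for $p=2,\infty$. We prove the main theorem of \cite{BM}.

\begin{theo}\label{main}
Let $T$ be a countable set of measurable functions on $\Omega$, with $0\in T$ and $\int t^2\wedge1\,d\nu<\infty$ for all $t\in T$. Then
$$\E\sup_{t\in T}X_t\asymp\inf\Big\{\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)+\E\sup_{t\in T_2}|X|_t:\ T\subset T_1+T_2,\ 0\in T_1\Big\}.$$
\end{theo}

\subsection{Upper bound}
This direction is classical. The generic chaining bound \cite[Theorem 2.2.23]{Tal14} states that if $d,d'$ are distances on $V$ and a centred process satisfies
$$\P(|X_s-X_t|\gs u)\ls2\exp\Big(-\min\Big(\frac{u^2}{d(s,t)^2},\frac u{d'(s,t)}\Big)\Big),\qquad u>0,\ s,t\in V,$$
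then $\E\sup_{s,t\in V}|X_s-X_t|\lesssim\gamma_2(V,d)+\gamma_1(V,d')$.

For $t\in L^2(\nu)$ and $|\lambda|\|t\|_\infty\ls1$, formula (\ref{laplace}) gives
$$\E e^{\lambda X_t}=\exp\int(\cosh\lambda t-1)\,d\nu\ls\exp(\lambda^2\|t\|_2^2).$$
By Markov's inequality the tail condition holds with $d=2d_2$ and $d'=2d_\infty$. Thus, if $0\in T_1$,
\begin{equation}\label{chain}
\E\sup_{t\in T_1}|X_t|\lesssim\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty).
\end{equation}
Since $X_t$ is linear in $t$ and $X_t\ls|X|_t$, the inequality $\lesssim$ in Theorem \ref{main} follows.

\subsection{Strategy for the lower bound}
From now on $S=\E\sup_{t\in T}X_t$ is finite. As in \cite{Tal14,BM}, we first replace the positive process by an $L^1$ norm, using the Gin\'e--Zinn inequality. It rests on the contraction principle \cite[Theorem 5.3.6]{Tal14}: if $V\subset\ell^2$ is finite and the functions $\phi_j:\R\to\R$ are $1$-Lipschitz with $\phi_j(0)=0$, then $\E\max_{t\in V}\sum_j\va_j\phi_j(t_j)\ls b(V)$.

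\begin{lema}\label{GZ}
For nonempty $V\subset L^1(\nu)$ we have $\E\sup_{t\in V}|X|_t\ls\sup_{t\in V}\|t\|_1+2\E\sup_{t\in V}X_t$.
\end{lema}
\begin{proof}
We may take $V$ finite. The processes $P_t^\pm=\sum_{i:\va_i=\pm1}|t(Z_i)|$ are independent and identically distributed, with mean $\|t\|_1/2$. By Jensen's inequality,
$$\E\max_t|X|_t\ls2\E\max_tP_t^+\ls\max_t\|t\|_1+2\E\max_t(P_t^+-P_t^-).$$
Now $P_t^+-P_t^-=\sum_i\va_i|t(Z_i)|$, and we apply the contraction principle given $(Z_i)$.
\end{proof}

Define
$$\Gamma(T)=\inf\Big\{\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)+\sup_{t\in T_2}\|t\|_1:\ T\subset T_1+T_2,\ 0\in T_1\Big\}.$$
\emph{It suffices to prove $\Gamma(T)\lesssim S$.} Indeed, let $K>\Gamma(T)$ and take $T_1,T_2$ for which the sum above is at most $K$. After discarding unused elements, $T_2\subset T-T_1$. Then (\ref{chain}) gives $\E\sup_{t\in T_2}X_t\ls S+LK$, and Lemma \ref{GZ} gives $\E\sup_{t\in T_2}|X|_t\lesssim S+K$.

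The bound on $\Gamma(T)$ takes five steps. The first two concern a finite set $V\subset\R^N$ and a random point $\theta$ of $V$ with an arbitrary law $\mu$. Let $\xi_1,\dots,\xi_N$ be independent standard Cauchy variables, independent of $\theta$. For $a>0$ the density of $a\xi_j$ is
$$p_a(x)=\frac a{\pi(a^2+x^2)},$$
and the angle $U_j=\arctan\xi_j$ is uniform on $(-\pi/2,\pi/2)$. We observe $Y_a=\theta+a\xi$. Write $f_t$ for the density of $t+a\xi$ and $f=\int f_t\,\mu(dt)$ for that of $Y_a$. Put
$$I(a)=\E\log\frac{f_\theta(Y_a)}{f(Y_a)},\qquad m(a)=\sum_{j\ls N}\E\big|e^{2\ii U_j}-\E(e^{2\ii U_j}\mid Y_a)\big|^2.$$
So $I(a)$ is the mutual information of $\theta$ and $Y_a$, and $m(a)$ is the error in estimating the angles. We shall show that
\begin{equation}\label{road1}
\int_0^\infty I(a)\,da\overset{(2)}{\ls}\frac12\int_0^\infty m(a)\,da\overset{(1)}{\ls}2\pi\,b(V).
\end{equation}

The other three steps concern $T$ and Talagrand's truncated distances
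$$\varphi_a(s,t)=\int_\Omega\Big(\frac{|s-t|^2}{a^2}\wedge1\Big)d\nu,\qquad a>0.$$
These are finite and nonincreasing in $a$, and $\sqrt{\varphi_a}$ obeys the triangle inequality. For a finitely supported probability measure $\mu$ on $T$ let
$$H_\mu(a,t)=-\log\int e^{-\varphi_a(s,t)}\mu(ds),\qquad J_\mu(t)=\int_0^\infty H_\mu(a,t)\,da.$$
Note that $H_\mu(a,t)$ is nonnegative, nonincreasing in $a$ and convex in $\mu$. With $F$ ranging over the nonempty finite subsets of $T$, and $\mu$ over the probability measures on $F$, set
$$\beta'(T)=\sup_F\inf_\mu\max_{t\in F}J_\mu(t),\qquad\beta''(T)=\sup_F\sup_\mu\int J_\mu\,d\mu.$$
Theorem \ref{main} follows from the chain
\begin{equation}\label{road2}
\Gamma(T)\overset{(5)}{\lesssim}\beta'(T)\overset{(4)}{\lesssim}\beta''(T)\overset{(3)}{\lesssim}S.
\end{equation}
Its outline is that of \cite{BM}, but the exponential form of $H_\mu$ shortens the work. Step (3) follows from (\ref{road1}), (\ref{laplace}) and Jensen's inequality. Step (4) is a separation of convex sets. In step (5) the decomposition is given by an explicit formula.

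\section{Proofs}

\subsection{Proof of Inequality (1)}
As in \cite{Zad,LZ}, we differentiate the value of a fitting problem with respect to the noise level. We use the loss
$$\rho(x)=\int_0^x\arctan u\,du.$$
Since $0<\rho''\ls1$, for all real $x,z$ we have
\begin{equation}\label{breg}
\begin{split}
\rho(x)-\rho(z)-\rho'(z)(x-z)&=\int_z^x(\rho'(u)-\rho'(z))\,du\\
&\gs\int_z^x(\rho'(u)-\rho'(z))\rho''(u)\,du=\tfrac12(\arctan x-\arctan z)^2.
\end{split}
\end{equation}
Fix the values of $\theta$ and $\xi$, and define
$$g_t(a)=a\sum_j\Big[\rho(\xi_j)-\rho\Big(\xi_j+\frac{\theta_j-t_j}a\Big)\Big],\qquad g=\max_{t\in V}g_t.$$
Because $g_\theta=0$ and $\rho$ is convex,
\begin{equation}\label{range}
0\ls g(a)\ls\max_{t\in V}\langle U,t-\theta\rangle.
\end{equation}

Let $\tau$ be the first maximizer of $t\mapsto g_t(a)$ in a fixed ordering of $V$. It is the first minimizer of $\sum_j\rho((Y_{a,j}-t_j)/a)$. Hence $z(a)=(Y_a-\tau)/a$ is a measurable function of $a$ and $Y_a$ alone.

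The function $g$ is a maximum of finitely many smooth functions, so it is locally Lipschitz. Wherever it is differentiable, its derivative equals that of any $g_t$ attaining the maximum. At such points, writing $z=z(a)$ and using (\ref{breg}),
$$g'(a)=\sum_j\big[\rho(\xi_j)-\rho(z_j)-\rho'(z_j)(\xi_j-z_j)\big]\gs\frac12\sum_j(U_j-\arctan z_j)^2.$$
Integrate in $a$, use (\ref{range}), and take expectations. Since $\E\langle U,\theta\rangle=0$, we obtain
$$\int_0^\infty\sum_j\E(U_j-\arctan z_j(a))^2\,da\ls2\E\max_{t\in V}\langle U,t\rangle\ls\pi\,b(V).$$
The last inequality is the contraction principle, applied given the values $|U_j|\ls\pi/2$. Finally, conditional expectation minimizes the mean square error, so
$$m(a)\ls\sum_j\E\big|e^{2\ii U_j}-e^{2\ii\arctan z_j(a)}\big|^2\ls4\sum_j\E(U_j-\arctan z_j(a))^2.$$
Therefore $\int_0^\infty m(a)\,da\ls4\pi\,b(V)$. \qed

\subsection{Proof of Inequality (2)}
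The next lemma is the heart of the proof. It combines two known ideas. One is the second-order de Bruijn identity for Cauchy noise (see \cite{TZB} and the references there). The other is the submodularity of the entropy of independent sums \cite{KV,Mad}.

\begin{lema}\label{second}
The functions $I$ and $m$ are smooth on $(0,\infty)$, and $a^2I''(a)\ls m(a)$.
\end{lema}
\begin{proof}
Give each coordinate its own noise level. For $\mathbf a\in(0,\infty)^N$, the vector $W=(\theta_j+a_j\xi_j)_{j\ls N}$ has density and entropy
$$q(\mathbf a,y)=\int\prod_jp_{a_j}(y_j-t_j)\,\mu(dt),\qquad h(\mathbf a)=-\int_{\R^N}q\log q\,dy.$$
Locally uniformly in $\mathbf a$, the finite mixture $q$ lies between two positive multiples of $\prod_j(1+y_j^2)^{-1}$, and each of its partial derivatives, of any order, is $O(q)$. So we may differentiate under the integral, $h$ is smooth, and $\int\partial_{y_j}^2(q\log q)\,dy=0$. The entropy of $a\xi$ is $N\log a$ plus a constant, whence
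\begin{equation}\label{Ih}
I(a)=h(a,\dots,a)-N\log a-\mathrm{const}.
\end{equation}

\emph{Diagonal derivatives.} The function $p_a(x)$ is harmonic in $(a,x)$. Thus $q$ is harmonic in each pair $(a_j,y_j)$, and
$$(\partial_{a_j}^2+\partial_{y_j}^2)(q\log q)=\frac{|(\partial_{a_j}+\ii\partial_{y_j})q|^2}q.$$
A direct computation gives
$$\frac{(\partial_a+\ii\partial_x)p_a(x)}{p_a(x)}=-\frac{(a+\ii x)^2}{a(a^2+x^2)}=-\frac1a\,e^{2\ii\arctan(x/a)}.$$
By Bayes' formula, $q^{-1}(\partial_{a_j}+\ii\partial_{y_j})q=-a_j^{-1}\E(e^{2\ii U_j}\mid W=y)$. Integrating over $y$, we find
$$\partial_{a_j}^2h=-a_j^{-2}\,\E\big|\E(e^{2\ii U_j}\mid W)\big|^2.$$
Since $|e^{2\ii U_j}|=1$, at $\mathbf a=(a,\dots,a)$ this yields
\begin{equation}\label{diag}
\sum_j\partial_{a_j}^2h+\frac N{a^2}=\frac{m(a)}{a^2}.
\end{equation}

\emph{Mixed derivatives.} Let $j\neq k$ and $\delta>0$. Put $A=\delta\xi'e_j$ and $B=\delta\xi''e_k$, where $\xi',\xi''$ are further independent standard Cauchy variables. By the data processing inequality, the mutual information of $A$ and $W+A+B$ is at most that of $A$ and $W+A$. The scales of independent Cauchy variables add, so this reads
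$$h(\mathbf a+\delta e_j+\delta e_k)-h(\mathbf a+\delta e_k)\ls h(\mathbf a+\delta e_j)-h(\mathbf a).$$
Hence $\partial_{a_j}\partial_{a_k}h\ls0$. Now differentiate (\ref{Ih}) twice and use (\ref{diag}).
\end{proof}

Since $|\partial_x\log p_a|\ls1/a$, we have $0\ls I(a)\ls a^{-1}\max_{s,t\in V}\sum_j|s_j-t_j|$. So $I$ tends to $0$ at infinity. By Inequality (1), the same is true of
$$G(a)=\int_a^\infty(x-a)\frac{m(x)}{x^2}\,dx.$$
As $G''(a)=m(a)/a^2$, Lemma \ref{second} shows that $G-I$ is convex. A convex function with limit $0$ at infinity is nonnegative. Therefore
$$\int_0^\infty I(a)\,da\ls\int_0^\infty G(a)\,da=\frac12\int_0^\infty m(x)\,dx,$$
by Fubini's theorem. \qed

\subsection{Proof of Inequality (3)}
We stay in $\R^N$ for one more lemma. Let $\kappa(x)=\int\sqrt{p_1(y)p_1(y-x)}\,dy\in(0,1]$. By the Cauchy--Schwarz inequality,
$$\sqrt{8(1-\kappa(x))}\gs\int|p_1(y)-p_1(y-x)|\,dy=\frac4\pi\arctan\frac{|x|}2\gs\frac{|x|\wedge1}2,$$
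that is,
\begin{equation}\label{kappa}
1-\kappa(x)\gs(x^2\wedge1)/32.
\end{equation}
The following bound on mutual information is of a type due to Haussler and Opper \cite{HO}; see also \cite{KT}.

\begin{lema}\label{HO}
For every $a>0$,
$$I(a)\gs-\int\log\Big(\int\prod_j\kappa\Big(\frac{s_j-t_j}a\Big)\mu(ds)\Big)\mu(dt).$$
\end{lema}
\begin{proof}
The inner integral equals $w(t)=\iint\sqrt{f_sf_t}\,dy\,\mu(ds)$. Let $\theta'$ be a conditionally independent copy of $\theta$ given $Y=Y_a$. The law of $(\theta,\theta',Y)$ is $f_t(y)f_s(y)f(y)^{-1}\mu(dt)\mu(ds)\,dy$, so
$$\E\frac{f(Y)}{w(\theta)\sqrt{f_\theta(Y)f_{\theta'}(Y)}}=1.$$
The pairs $(\theta,Y)$ and $(\theta',Y)$ have the same law. Jensen's inequality for the logarithm thus gives $-\E\log w(\theta)-I(a)\ls0$.
\end{proof}

Now let $\mu$ be a probability measure on a finite set $F\subset T$. We may assume $0\in F$. Suppose first that $\nu(\Omega)<\infty$, so that there are finitely many points $Z_1,\dots,Z_N$. Given these points, apply (\ref{road1}) and Lemma \ref{HO} to the image of $\mu$ under $t\mapsto(t(Z_i))_{i\ls N}$. This gives
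\begin{equation}\label{cond}
\int_0^\infty\!\!\int-\log\Big(\int\prod_i\kappa\Big(\frac{(s-t)(Z_i)}a\Big)\mu(ds)\Big)\mu(dt)\,da\ls2\pi\,\E_\va\max_{t\in F}X_t,
\end{equation}
where $\E_\va$ averages over the signs only. (For $N=0$ both sides vanish.)

By (\ref{laplace}) and (\ref{kappa}), the product has expectation at most $e^{-\varphi_a(s,t)/32}$. By Jensen's inequality, used twice, the nonnegative integrand $-\log(\cdots)$ has expectation at least
$$-\log\int e^{-\varphi_a(s,t)/32}\mu(ds)\gs\frac1{32}H_\mu(a,t).$$
Taking expectations in (\ref{cond}), we conclude that $\int J_\mu\,d\mu\ls64\pi\,\E\max_{t\in F}X_t$.

For general $\nu$, apply this to the restrictions of $\nu$ to sets $\Omega_k\uparrow\Omega$ of finite measure. Write $X=X'+X''$, where $X'$ is the sum over the points in $\Omega_k$. The process $X'-X''$ has the same law as $X$, so $\E\max_FX'_t\ls S$ by convexity of the maximum. As $k\to\infty$, the restricted versions of $\varphi_a$ and $H_\mu$ increase to $\varphi_a$ and $H_\mu$. Monotone convergence gives $\beta''(T)\ls64\pi S$. \qed

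\subsection{Proof of Inequality (4)}
Since $J_\mu$ is convex in $\mu$, the classical duality argument for majorizing measures (see \cite{Tal21}) applies as it stands. Let $2\beta''(T)<M<\infty$ and let $F\subset T$ be finite. If $\mu$ charges every point of $F$, then $J_\mu$ is finite on $F$, because $\int J_\mu\,d\mu<\infty$. Hence
$$\mathcal C=\{f\in\R^F:\ f\gs J_\mu\text{ on }F\text{ for some probability measure }\mu\text{ on }F\}$$
is a nonempty convex set.

Suppose that $\mathcal C$ misses the open convex set $\{f:\max_Ff<M\}$. A separating functional has nonnegative coefficients. Normalizing it, we get a probability measure $\lambda$ on $F$ with $\int f\,d\lambda\gs M$ for all $f\in\mathcal C$. Let $\mu$ be the average of $\lambda$ and the uniform measure on $F$. Then $J_\mu\in\mathcal C$ and
$$M\ls\int J_\mu\,d\lambda\ls2\int J_\mu\,d\mu\ls2\beta''(T),$$
a contradiction. So $\max_FJ_\mu<M$ for some $\mu$, and $\beta'(T)\ls2\beta''(T)$. \qed

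\subsection{Proof of Inequality (5)}
Fix $M$ with $\beta'(T)<M<\infty$. A packing argument provides successive approximations of each $t\in T$.

\begin{lema}\label{approx}
For $t\in T$ and $n\gs0$ there are $\pi_n(t)\in T$ and $a_n(t)>0$, with $\pi_0(t)=0$ and $a_0(t)=5M$, such that:
\begin{itemize}
\item[\rm(a)] the map $t\mapsto(\pi_n(t),a_n(t))$ takes at most $\exp(2^{n+2})$ values;
\item[\rm(b)] $\varphi_{a_n(t)}(t,\pi_n(t))\ls2^{n+5}$;
\item[\rm(c)] $\sum_{n\gs0}2^na_n(t)\ls8M$;
\item[\rm(d)] $\int(|t|-5M)_+\,d\nu\ls4M$.
\end{itemize}
\end{lema}
\begin{proof}
\emph{The level $n=0$.} Let $t\neq0$, and take $\mu$ on $\{0,t\}$ with $J_\mu\ls M$ at both points. One of them, say $x$, has mass at most $1/2$. Then
$$H_\mu(a,x)\gs-\log\frac{1+e^{-\varphi_a(0,t)}}2\gs\frac{\varphi_a(0,t)\wedge1}4.$$
Hence $\int_0^\infty(\varphi_a(0,t)\wedge1)\,da\ls4M$. By monotonicity, $\varphi_a(0,t)<1$ for $a\gs5M$. This gives (b) for $n=0$. It also gives (d), since
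$$\int(|t|-5M)_+\,d\nu=\int_{5M}^\infty\nu(|t|>a)\,da\ls\int_{5M}^\infty\varphi_a(0,t)\,da\ls4M.$$

\emph{The levels $n\gs1$ on a finite set $F\subset T$.} Take $\mu$ on $F$ with $\max_FJ_\mu\ls M$. For $t\in F$ let $r_n(t)$ be the length of the interval $\{a>0:H_\mu(a,t)>2^n\}$. Then $\sum_{n\gs1}2^nr_n(t)\ls2J_\mu(t)\ls2M$. Let $a_n(t)$ be the least integer multiple of $4^{-n}M$ strictly greater than $r_n(t)$. Then $H_\mu(a_n(t),t)\ls2^n$ and
\begin{equation}\label{lab1}
\sum_{n\gs1}2^na_n(t)\ls3M.
\end{equation}
In particular, $a_n(t)\in\{k4^{-n}M:1\ls k\ls3\cdot2^n\}$.

Fix $n$ and one of these values $a$. For the points $t$ with $a_n(t)=a$, consider the balls $B(t)=\{s\in F:\varphi_a(s,t)\ls2^{n+1}\}$. From $H_\mu(a,t)\ls2^n$ we get
$$\mu(B(t))\gs e^{-2^n}-e^{-2^{n+1}}\gs e^{-2^{n+1}}.$$
So a maximal disjoint family $B_1,B_2,\dots$ of these balls has at most $\exp(2^{n+1})$ members. Choose $l_n(t)$ such that $B(t)$ meets $B_{l_n(t)}$, and call $(a_n(t),l_n(t))$ the $n$-th label of $t$. Two points with the same label are joined by four steps of $\sqrt{\varphi_a}$-length at most $2^{(n+1)/2}$. Thus
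\begin{equation}\label{lab2}
s,t\text{ have the same $n$-th label}\ \Longrightarrow\ \varphi_{a_n(t)}(s,t)\ls2^{n+5}.
\end{equation}
The $n$-th labels lie in a set which does not depend on $F$ and has at most $3\cdot2^n\exp(2^{n+1})\ls\exp(2^{n+2})$ elements.

\emph{Passage to $T$.} Take finite sets $F_k\uparrow T$. Along a diagonal subsequence, the $n$-th label of $t$ is eventually constant, for every $n$ and $t$. The limiting labels satisfy (\ref{lab1}) and (\ref{lab2}) on all of $T$. For each $n$-th label that occurs, choose one point carrying it, and let $\pi_n(t)$ be the point chosen for the label of $t$. Then (a)--(c) hold.
\end{proof}

We now clip the increments of this chain and add them up. The same device is used for canonical processes in \cite{HWW}, and it takes the place of \cite[Theorem 5.2.7]{Tal14}. Fix $t\in T$ and drop it from the notation $\pi_n(t)$, $a_n(t)$. With $[x]_c=\max(-c,\min(x,c))$, define
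$$c_n=a_n+a_{n+1},\qquad v_n=[\pi_{n+1}-\pi_n]_{c_n},\qquad u_n=\sum_{k<n}v_k,\qquad t'=\sum_{k\gs0}v_k.$$
By (c) we have $\sum_n2^nc_n\ls12M$, so the last series converges uniformly. The tails $R_n=\sum_{k\gs n}c_k$ satisfy $\sum_n2^nR_n\ls24M$. Our decomposition is
$$T_1=\{t':t\in T\}\cup\{0\},\qquad T_2=\{t-t':t\in T\}.$$

\emph{The set $T_1$.} By (b) and the triangle inequality,
$$\|v_n\|_2=c_n\sqrt{\varphi_{c_n}(\pi_n,\pi_{n+1})}\lesssim2^{n/2}c_n.$$
Consequently,
$$\sum_n2^n\|t'-u_n\|_\infty\ls\sum_n2^nR_n\lesssim M,\qquad\sum_n2^{n/2}\|t'-u_n\|_2\lesssim\sum_n2^{n/2}\sum_{k\gs n}2^{k/2}c_k\lesssim M.$$
Let $Q_n$ consist of $0$ and all the functions $u_n$ obtained as $t$ varies. Then $Q_0=\{0\}$. Since $u_n$ is determined by $(\pi_k,a_k)_{k\ls n}$, property (a) gives $|Q_n|\ls\exp(2^{n+3})$. The usual passage from nets to partitions (Lemma \ref{nets} below) yields
$$\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)\lesssim M.$$

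\emph{The set $T_2$.} Let $E_n=\{|t-\pi_n|>a_n\}\subset\Omega$. By (b), $\nu(E_n)\ls2^{n+5}$. Outside $E_n\cup E_{n+1}$ no clipping occurs, that is, $v_n=\pi_{n+1}-\pi_n$. At a point $\omega$ there are three cases.
\begin{itemize}
\item If $\omega$ lies in no $E_n$, then $u_n=\pi_n\to t$, so $t'=t$.
\item If the first set containing $\omega$ is $E_{n+1}$, $n\gs0$, then $u_n=\pi_n$, so $|t-t'|\ls a_n+R_n\ls2R_n$.
\item If $\omega\in E_0$, then $|t-t'|\ls|t|+R_0\ls(|t|-a_0)_++2R_0$.
\end{itemize}
Integrating and using (d), we get
$$\|t-t'\|_1\ls4M+2R_0\,\nu(E_0)+2\sum_{n\gs0}R_n\,\nu(E_{n+1})\lesssim M.$$
Hence $\Gamma(T)\lesssim M$. This proves Inequality (5), and with it Theorem \ref{main}. \qed

\section{Appendix}

\subsection{From nets to partitions}
For completeness we prove the standard fact used above (cf.\ \cite[Section 2.3]{Tal14}).

\begin{lema}\label{nets}
Let $V,Q_0,Q_1,\dots$ be nonempty subsets of a space with a distance $d$, where $|Q_0|=1$ and $|Q_n|\ls\exp(2^{n+3})$. Then, for $\alpha=1,2$,
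$$\gamma_\alpha(V,d)\lesssim\sup_{v\in V}\sum_{n\gs0}2^{n/\alpha}d(v,Q_n).$$
\end{lema}
\begin{proof}
Let $D\in(0,\infty)$ be an upper bound for the supremum. Then $\Delta(V)\ls2D$. For $v\in V$ and $k\gs0$, record a point of $Q_k$ nearest to $v$ and the integer $\lfloor4^kd(v,Q_k)/D\rfloor\in[0,4^k]$. The records with $k\ls n$ generate a partition $\mathcal B_n$ of $V$, with
$$|\mathcal B_n|\ls\prod_{k\ls n}(4^k+1)\exp(2^{k+3})\ls\exp(2^{n+5})\ls2^{2^{n+6}}.$$
The cell containing $v$ has diameter at most $2d(v,Q_n)+2\cdot4^{-n}D$. Take $\mathcal A_n=\{V\}$ for $n<6$ and $\mathcal A_n=\mathcal B_{n-6}$ for $n\gs6$. This admissible sequence gives $\gamma_\alpha(V,d)\lesssim D$.
\end{proof}

\subsection{Bernoulli processes}
The Bernoulli Theorem, which is the main input of \cite{BM}, is a by-product of the argument. Let $\nu$ be the counting measure on $\mathbb N$, and let $T\subset\ell^2$ be countable with $0\in T$. By (\ref{kappa}), $\kappa(x)\ls\exp(-(x^2\wedge1)/32)$. Apply (\ref{road1}) and Lemma \ref{HO} to the first $N$ coordinates, take out the factor $1/32$ by Jensen's inequality as before, and let $N\to\infty$. This gives $\beta''(T)\ls64\pi\,b(T)$. Inequalities (4) and (5) involve no process, so $\Gamma(T)\lesssim b(T)$. In particular, $T\subset T_1+T_2$ with $\gamma_2(T_1,d_2)+\sup_{t\in T_2}\|t\|_1\lesssim b(T)$.

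\end{document}
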